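\documentclass[a4paper,11pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\BT}{\mathscr{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tf}{\mathfrak{t}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}

\noindent{\Large\bf A short proof of the equivalence between pro-$p$\\ Iwahori-Hecke modules and coefficient systems}\\[4ex]
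\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Let $H$ be the pro-$p$ Iwahori-Hecke algebra of a split reductive group over a nonarchimedean local field, with coefficients in a commutative ring $R$. For quasi-Frobenius $R$, Kohlhaase identified the category of $H$-modules with an explicit category of equivariant coefficient systems on the Bruhat-Tits building. We give a short proof of this theorem, in which one unitriangular matrix replaces the theory of selfinjective Hecke algebras and the equivalence of Cabanes. After a small change in the definition of the category, the proof works over every commutative ring.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $G$ be the group of points of a split connected reductive group over a nonarchimedean local field of residue characteristic $p$. Denote by $\BT$ its semisimple building and by $I$ a pro-$p$ Iwahori subgroup. For a commutative ring $R$ put $X=R[G/I]$ and let $H=X^I$ be the Hecke algebra. In \cite{Koh}, Kohlhaase compares $H$-modules and $G$-equivariant coefficient systems on $\BT$ by means of two functors. The first sends a coefficient system $\F$ to the $H$-module
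\[
 M(\F)=\mathrm{H}_0(\Ch_\bullet(\F)^I),
\]
where $\Ch_\bullet(\F)=\C_c^{or}(\BT_{(\bullet)},\F)$ is the complex of oriented chains. The second sends an $H$-module $M$ to the system $\F(M)$ whose value on a face $F$ is
\[
 \tf_F(M)=\im\bigl(X^{I_F}\otimes_HM\longrightarrow\Hom_H(\Hom_H(X^{I_F},H),M)\bigr).
\]
Here $I_F$ is the pro-$p$ radical of the parahoric subgroup of $F$. He also defines a full subcategory $\C$ of coefficient systems by two local conditions, which we recall in Definition \ref{def_C}. His main result is the following (cf.\ \cite{Koh}, Theorems 3.20 and 3.21 and Proposition 2.9).

\begin{main}[Kohlhaase]
If $R$ is a quasi-Frobenius ring then $\F(\cdot)$ takes values in $\C$, and $M(\cdot):\C\to\Mod_H$ and $\F(\cdot):\Mod_H\to\C$ are mutually quasi-inverse equivalences of additive categories. Moreover, $\Ch_\bullet(\F(M))^I$ is a functorial resolution of $M$.
\end{main}

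The proof in \cite{Koh} starts from the selfinjectivity of the finite Hecke algebras, which over fields is due to Sawada and Tinberg (cf.\ \cite{Saw}, \cite{Tin}). From this it derives Cabanes' equivalence for finite reductive groups (cf.\ \cite{Cab}, Theorem 2). The equivalence is then extended to infinitely generated modules and, using embeddings into injective modules, to the full stabilizers of faces. A second theorem of Cabanes controls the passage from one face to another, with separate arguments for $p$ invertible and $p$ nilpotent. Finally, the local results are assembled through an equivalence between coefficient systems and diagrams. Dupr\'e and Kohlhaase later generalized Cabanes' equivalence to Gorenstein Hecke algebras and reinterpreted the complex $\Ch_\bullet(\F(M))$ (cf.\ \cite{DK}). We know of no other proof of the theorem itself.

We replace all of these steps by one observation. Let $P\supseteq I$ be a parahoric subgroup and let $J$ be a pro-$p$ Iwahori subgroup opposite to $I$ in $P$. By the triangle inequality for galleries, the map from the $I$-invariants to the $J$-coinvariants of $R[P/I]$ is unitriangular. Injectivity of this map passes to subrepresentations and surjectivity passes to quotients. Hence every representation $V$ in Cabanes' class has a functorial projection $\pi$ onto $V^I$. For $g_i\in P$ and $v_i\in V^I$ we obtain
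\[
 \sum_ig_iv_i=0\quad\Longleftrightarrow\quad\sum_i\pi(gg_iI)\,v_i=0\ \text{ for all }g\in P,
\]
where the $\pi(gg_iI)$ are Hecke operators which do not depend on $V$. So the Hecke module $V^I$ determines all linear relations in $V$. As the objects of $\C$ are spanned by their values on chambers, a morphism can then be extended from one chamber to the whole building by the obvious formula.

In fact, Theorem \ref{main_thm} holds for every commutative ring $R$, with a category $\C'\supseteq\C$ in place of $\C$. The quasi-Frobenius hypothesis enters only to show $\C'=\C$, by embedding a finitely generated $R$-module into a free one.

Several ingredients have precedents. For fields of characteristic $p$, a decomposition equivalent to Proposition \ref{key} is due to Cabanes, and for irreducible representations it is a case of a theorem of Smith (cf.\ \cite{Cab}, \cite{Smi}). For $p$ nilpotent it appears inside the proof of \cite{Koh}, Proposition 3.14. What we add is a direct proof over any ring, and the use of the decomposition as the source of the equivalence. Our triangular matrix is closely related to the one behind the theorem of Sawada and Tinberg, and their linear form appears in Lemma \ref{dual}. Ollivier and S\'echerre used selfinjectivity to split the Hecke algebra off the universal module of a finite general linear group (cf.\ \cite{OSe}, \S1.2). The functor $\tf_F$ is modeled on a construction in \cite{OS2}. Lemma \ref{sum} is essentially in \cite{OS1}, \S4, and \S\ref{sec_2} is a condensed form of the argument of \cite{Bro}, \cite{OS1}, \S3, and \cite{Koh}, \S2.2. We include proofs of all these points. No result of \cite{Koh} is used, and apart from one elementary property of quasi-Frobenius rings we quote only the structure theory listed in \S\ref{sec_1}.

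\medskip
\noindent{\bf Notation and conventions.} The ring $R$ is commutative and unital, and otherwise arbitrary. Representations are $R$-linear, and unadorned tensor products are over $R$. We write $V^J$ and $V_J$ for the invariants and coinvariants of a group $J$, and $\Mod_H$ for the category of left $H$-modules. Statements of \cite{Koh} are numbered as in the arXiv version.

\section{Background on the building}\label{sec_1}

\subsection{Faces, galleries and double cosets}

Fix a maximal split torus with normalizer $N\subseteq G$ and apartment $\A\subseteq\BT$, and fix a chamber $C\subseteq\A$. A face $F$ has a stabilizer $P_F^\dagger$, a parahoric subgroup $P_F$ and a pro-$p$ radical $I_F$. We take $I=I_C$ and set $\tW=N/(N\cap I)$. Let $d$ be the gallery distance and put $\ell(w)=d(C,wC)$ for $w\in\tW$. For $F\subseteq\Cbar$ let $\tW_F$ be the image of $N\cap P_F$ in $\tW$. This finite group acts on $\A$ through the Coxeter group $W_F$ generated by the reflections in the walls of $C$ which contain $F$.

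We use the following standard facts (cf.\ \cite{Tit}, \S3, and \cite{OS1}, \S\S3--4).
\begin{enumerate}[label=(B\arabic*)]
\item The groups $P_F$ and $I_F$ are compact open, with $gP_Fg^{-1}=P_{gF}$ and $gI_Fg^{-1}=I_{gF}$. If $F'\subseteq\Fbar$ then $I_{F'}\subseteq I_F\subseteq P_F\subseteq P_{F'}$. The group $G$ is transitive on the chambers. The group $P_F$ fixes $\Fbar$ pointwise and is transitive on the chambers $D$ with $F\subseteq\Dbar$.
\item We have $G=\coprod_{w\in\tW}IwI$, and $P_F=\coprod_{w\in\tW_F}IwI$ for $F\subseteq\Cbar$. If $n\in N\cap P_F$ lifts the longest element of $W_F$ then $d(wC,nC)=\ell(n)-\ell(w)$ for all $w\in\tW_F$.
\item Every $I$-orbit of faces has exactly one member in $\A$. A minimal gallery joining two chambers of $\A$ lies in $\A$ (cf.\ \cite{AB}, Proposition 4.40).
\item For $F\subseteq\A$ there is a unique chamber $C(F)\subseteq\A$ of minimal distance from $C$ among those whose closure contains $F$, and
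\[
 I_{C(F)}=I_F\Gamma_F,\qquad\text{where}\quad\Gamma_F=I\cap P_F^\dagger
\]
(cf.\ \cite{OS1}, Proposition 4.13). A chamber $D\subseteq\A$ with $F\subseteq\Dbar$ equals $C(F)$ if and only if no wall of $D$ containing $F$ separates $D$ from $C$. This is the usual criterion for minimality in a coset of a parabolic subgroup (cf.\ \cite{Bou}, IV.1, Exercice 3).
\end{enumerate}
For $F\subseteq\A$, (B4) and (B1) give $\Gamma_F\subseteq I_{C(F)}\subseteq P_{C(F)}\subseteq P_F$. Therefore
\begin{equation}\label{Gamma}
 \Gamma_F=I\cap P_F=I\cap P_{C(F)}.
\end{equation}
In particular, $\Gamma_F$ fixes $\Fbar$ pointwise and depends only on $C(F)$.

\subsection{The universal module}

We regard elements of $X=R[G/I]$ as finitely supported functions on $G/I$. If $V$ is a representation of $G$, $x\in X$ and $v\in V^I$, put
\begin{equation}\label{product}
 xv=\sum_{g\in G/I}x(g)\,gv.
\end{equation}
The map $x\mapsto xv$ is $G$-equivariant. Formula (\ref{product}) defines the product of $H=X^I$, the right action of $H$ on $X$ and the left action of $H$ on $V^I$. For $F\subseteq\Cbar$ put $X_F=R[P_F/I]\subseteq X^{I_F}$ and $H_F=X_F^I\subseteq H$. If $x\in X_F$ then (\ref{product}) makes sense for representations $V$ of $P_F$, so that $V^I$ is an $H_F$-module.

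Let $\tau_g\in H$ be the characteristic function of $IgI$. If $g\in P_C^\dagger$ then $IgI=gI$, so $\tau_g$ acts on $V^I$ as $g$ does. We have $\tau_v\tau_w=\tau_{vw}$ for $v,w\in\tW$ whose lengths add (cf.\ \cite{Vig}, Theorem 1). Taking reduced expressions gives our last standard fact.
\begin{enumerate}
\item[(B5)] The algebra $H$ is generated by the $H_F$ with $F\subseteq\Cbar$ and the $\tau_g$ with $g\in P_C^\dagger$.
\end{enumerate}

\begin{lem}\label{sum}
If $F\subseteq\Cbar$ then the $P_F$-representation $X^{I_F}$ is a direct sum of copies of $X_F$, and $H$ is a free right $H_F$-module.
\end{lem}
\begin{proof}
The characteristic functions of the double cosets $I_FgI$ form a basis of $X^{I_F}$ which $P_F$ permutes. By (B2), every orbit contains a double coset with $g\in N$. By (B4) and (\ref{Gamma}) applied to $g^{-1}F$, its stabilizer is
\[
 I_F(P_F\cap gIg^{-1})=I_D,\qquad\text{where}\quad D=g\,C(g^{-1}F).
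\]
Since $F\subseteq\Dbar$, this group is conjugate to $I$ in $P_F$. The first claim follows. Passing to $I$-invariants shows that $H$ is a free left $H_F$-module. Inversion on $G$ induces an anti-automorphism of $H$ preserving $H_F$, which gives the second claim.
\end{proof}

\section{Invariant chains of coefficient systems}\label{sec_2}

A $G$-equivariant coefficient system $\F$ consists of $R$-modules $\F_F$ indexed by the faces of $\BT$, of transitive maps $r^F_{F'}:\F_F\to\F_{F'}$ for $F'\subseteq\Fbar$ with $r^F_F=\id$, and of an action of $G$ by maps $g:\F_F\to\F_{gF}$ which commute with the $r^F_{F'}$. It has \emph{level zero} if each $I_F$ acts trivially on $\F_F$.

Orient the faces $I$-invariantly, which is possible by (B3) and (\ref{Gamma}). The complex of oriented chains (cf.\ \cite{SS}, \S II.2) is then given by
\[
 \Ch_i(\F)=\bigoplus_{\dim F=i}\F_F,\qquad\partial m=\sum_{F'}[F:F']\,r^F_{F'}(m)\quad(m\in\F_F),
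\]
with the usual incidence numbers. The action of $G$ on it is twisted by orientation signs. These are trivial on $I$ and in degree zero.

For $F'\subseteq\Fbar\subseteq\A$ define
\[
 t^F_{F'}:\F_F^{\Gamma_F}\longrightarrow\F_{F'}^{\Gamma_{F'}},\qquad m\longmapsto\sum_{g\in\Gamma_{F'}/\Gamma_F}g\,r^F_{F'}(m).
\]
We say that $\F$ satisfies \emph{condition} (T) if $t^F_{F'}$ is bijective whenever $C(F')=C(F)$.

Suppose that $\F$ has level zero and that $C(F')=C(F)=D$. By (B4) and (\ref{Gamma}), $t^F_{F'}$ is then just the map $r^F_{F'}:\F_F^{I_D}\to\F_{F'}^{I_D}$. Since $r^F_{F'}r^D_F=r^D_{F'}$ and $G$ is transitive on chambers, (T) is equivalent in level zero to the condition that
\begin{equation}\label{T}
 r^C_F:\F_C\longrightarrow\F_F^I\quad\text{is bijective for all }F\subseteq\Cbar.
\end{equation}

\begin{prop}\label{chains}
Let $\F$ have level zero and satisfy {\rm(T)}.
\begin{enumerate}[label=(\roman*)]
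\item The complex $\Ch_\bullet(\F)^I$ has no homology in positive degrees. For a vertex $x\in\Cbar$, the map $\iota:\F_C\to M(\F)$ sending $m$ to the class of $r^C_x(m)$ is bijective and independent of $x$.
\item We have $\iota(gm)=\tau_g\,\iota(m)$ for $g\in P_C^\dagger$. For $F\subseteq\Cbar$ the bijection $\iota_F=\iota\circ(r^C_F)^{-1}:\F_F^I\to M(\F)$ is $H_F$-linear.
\end{enumerate}
\end{prop}
\begin{proof}
By (B3), sending $m\in\F_F^{\Gamma_F}$ to $\sum_{g\in I/\Gamma_F}gm$ identifies $\Ch_\bullet(\F)^I$ with $E=\bigoplus_{F\subseteq\A}\F_F^{\Gamma_F}$. Summing over $I/\Gamma_F$ in two stages shows that the differential becomes $m\mapsto\sum_{F'}[F:F']\,t^F_{F'}(m)$.

If $F'\subseteq\Fbar$ then $d(C,C(F'))\leq d(C,C(F))$, with equality only if $C(F')=C(F)$. So the faces with $d(C,C(F))\leq k$ span a subcomplex $E^k$, and $E^k/E^{k-1}$ is a direct sum of complexes $E(D)$. Here $D$ runs over the chambers of $\A$ at distance $k$ from $C$, and $E(D)$ is spanned by the faces with $C(F)=D$. By (B4) these are the faces of $\Dbar$ outside $Z_D$, the intersection of $\Dbar$ with the union of those walls of $D$ which separate $D$ from $C$. By (T), the maps $r^D_F$ identify $E(D)$ with the cellular chain complex of the pair $(\Dbar,Z_D)$ with constant coefficients $\F_D$.

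Let $D\neq C$. Then there is at least one separating wall. Choose affine equations $\alpha_i$ for the separating walls which are positive on $D$, and choose a point $c\in C$. Moving $z\in\Dbar$ along a straight line to
\[
 z+u(z)(c-z),\qquad u(z)=\min_i\frac{\alpha_i(z)}{\alpha_i(z)-\alpha_i(c)},
\]
is a deformation retraction of $\Dbar$ onto $Z_D$. Thus $E(D)$ is exact, and $E^0\hookrightarrow E$ is a quasi-isomorphism. Since $E^0$ is the cellular chain complex of the polysimplex $\Cbar$ with coefficients in $\F_C$, this proves (i).

The first claim of (ii) follows from $g\,r^C_x(m)=r^C_{gx}(gm)$ and the independence of $x$. For the second, take $x\in\Fbar$. Then $\iota_F$ is induced on $I$-invariants by the $P_F$-equivariant map $r^F_x:\F_F\to\F_x\subseteq\Ch_0(\F)$, so it is $H_F$-linear.
\end{proof}

\section{Proof of the equivalence}\label{sec_3}

\subsection{Representations of parahoric subgroups}

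For an arbitrary face $F$ choose a chamber $D$ with $F\subseteq\Dbar$ and put $X_F=R[P_F/I_D]$. By (B1), the isomorphism class of $X_F$ does not depend on $D$.

\begin{defin}\label{def_H}
Let $V$ be a representation of $P_F$.
\begin{enumerate}[label=(\roman*)]
\item $V$ satisfies (H) if it is a filtered union of subrepresentations each of which is isomorphic to the image of an endomorphism of some finite power $X_F^a$.
\item $V$ satisfies (H$'$) if there are $R$-modules $A$ and $B$ such that $V$ is a quotient of $X_F\otimes A$ and a subrepresentation of $X_F\otimes B$.
\end{enumerate}
\end{defin}

Condition (H) is that of \cite{Koh}, Definition 3.1. The first half of (H$'$) says that $V^{I_D}$ generates $V$. Both conditions are compatible with conjugation by $G$, and both force $I_F$ to act trivially.

For the rest of this subsection let $F\subseteq\Cbar$, $D=C$ and $P=P_F$. Choose $n$ as in (B2) and put $J=nIn^{-1}$. This group fixes the chamber $nC$.

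\begin{prop}\label{key}
If $V$ satisfies {\rm(H$'$)} then the natural map $\varepsilon_V:V^I\to V_J$ is bijective.
\end{prop}
\begin{proof}
First let $V=X_F\otimes A$. Multiplying the Bruhat decomposition of $P$ by $n$ gives $P=\coprod_{v\in\tW_F}JvI$. Let $e_v$ be the class of $vI$ in $(X_F)_J$. Then
\[
 V^I=\bigoplus_{w\in\tW_F}\tau_w\otimes A\qquad\text{and}\qquad V_J=\bigoplus_{v\in\tW_F}e_v\otimes A.
\]
The matrix of $\varepsilon_V$ counts the cosets $gI$ in $IwI\cap JvI$. For such a coset the triangle inequality gives
\[
 \ell(n)=d(C,nC)\leq d(C,gC)+d(gC,nC)=\ell(w)+\ell(n)-\ell(v),
\]
so $\ell(v)\leq\ell(w)$. If equality holds then $gC$ lies on a minimal gallery from $C$ to $nC$, hence in $\A$. Write $gI=iwI$ with $i\in I$. Then $iwC=wC$ by (B3), so $i\in\Gamma_{wC}\subseteq wIw^{-1}$ by (B4). Thus $gI=wI$ and $v=w$. It follows that the class of $\tau_w$ lies in $e_w+\sum_{\ell(v)<\ell(w)}\mathbb{Z}e_v$. So $\varepsilon_V$ is unitriangular, hence bijective.

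In general, choose $X_F\otimes A\twoheadrightarrow V\hookrightarrow X_F\otimes B$. The two maps
\[
 (X_F\otimes A)^I\cong(X_F\otimes A)_J\twoheadrightarrow V_J,\qquad V^I\hookrightarrow(X_F\otimes B)^I\cong(X_F\otimes B)_J
\]
both factor through $\varepsilon_V$. The first shows that $\varepsilon_V$ is surjective and the second that it is injective.
\end{proof}

For $V$ satisfying (H$'$) let $\pi=\pi_V$ be the composite of $V\to V_J$ and $\varepsilon_V^{-1}$. It is a $J$-invariant projection of $V$ onto $V^I$. It commutes with every $P$-equivariant map between representations satisfying (H$'$). Applied to the map $x\mapsto xv$, this gives
\begin{equation}\label{natural}
 \pi(xv)=\pi(x)\,v\qquad\text{for }x\in X_F,\ v\in V^I,
\end{equation}
where $\pi(x)\in H_F$.

Let $\lambda:X_F\otimes B\to B$ be evaluation at the coset $nI$. Since $J$ fixes this coset, $\lambda$ factors through the $J$-coinvariants, so $\lambda\pi=\lambda$. Consequently $\lambda(\pi(ng^{-1}x))=x(g)$ for all $x\in X_F\otimes B$ and $g\in P$. Embedding $V$ into some $X_F\otimes B$, we deduce for $v\in V$ that
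\begin{equation}\label{test}
 v=0\quad\Longleftrightarrow\quad\pi(gv)=0\ \text{ for all }g\in P.
\end{equation}
Conversely, let $V$ be any representation of $P$ and let $\mu:V\to B$ be a $J$-invariant linear map. Then
\begin{equation}\label{embed}
 V\longrightarrow X_F\otimes B,\qquad v\longmapsto\sum_{g\in P/I}gI\otimes\mu(ng^{-1}v),
\end{equation}
is well defined and $P$-equivariant. Its kernel consists of those $v$ for which $\mu(gv)=0$ for all $g\in P$.

\begin{cor}\label{local}
Let $V$ and $V'$ satisfy {\rm(H$'$)}.
\begin{enumerate}[label=(\roman*)]
\item Every $H_F$-linear map $\phi:V^I\to(V')^I$ extends to a $P$-equivariant map $V\to V'$.
\item If an $H_F$-submodule $M\subseteq V^I$ generates $V$ then $M=V^I$.
\end{enumerate}
\end{cor}
\begin{proof}
Every element of $V$ has the form $\sum_ix_iv_i$ with $x_i\in X_F$ and $v_i\in V^I$. By (\ref{natural}) and (\ref{test}), it vanishes if and only if $\sum_i\pi(gx_i)v_i=0$ for all $g\in P$. The same holds in $V'$, and $\phi$ preserves these $H_F$-linear relations. So $\sum_ix_iv_i\mapsto\sum_ix_i\phi(v_i)$ is well defined, which proves (i). In (ii) we have $V^I=\pi(X_FM)=H_FM=M$ by (\ref{natural}).
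\end{proof}

\begin{lem}\label{compare}
Condition {\rm(H)} implies {\rm(H$'$)}. The converse holds if every finitely generated $R$-module embeds into a free one. This is the case if $R$ is quasi-Frobenius.
\end{lem}
\begin{proof}
Let $V=\bigcup_jV_j$ be as in (H). Each $V_j$ satisfies (H$'$), so $V^I$ generates $V$. The projections $\pi_{V_j}$ are compatible and define a $J$-invariant map $\mu:V\to V^I$. By (\ref{test}) the associated map (\ref{embed}) is injective.

Conversely, let $V\subseteq X_F\otimes B$ satisfy (H$'$). It is the filtered union of the subrepresentations $V'$ generated by finitely many $I$-invariant vectors. Such a $V'$ is a quotient of $X_F^a$ for all large $a$. It lies in $X_F\otimes B'$ for a finitely generated submodule $B'\subseteq B$. If $B'$ embeds into a free module then $V'$ embeds into $X_F^a$ for all large $a$. So $V$ satisfies (H). The last assertion is part of \cite{Lam}, Theorem 15.11.
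\end{proof}

We now turn to $\tf_F$. By Lemma \ref{sum}, $Y=X^{I_F}$ satisfies (H$'$), with $Y^I=H$ and hence $Y=X_FH$. The right action of $H$ on $Y$ is by $P$-equivariant maps. Therefore $\pi:Y\to H$ is right $H$-linear, and it extends $\pi:X_F\to H_F$.

\begin{lem}\label{dual}
The maps $y\mapsto\pi(gy)$ with $g\in P$ generate the left $H$-module $\Hom_H(Y,H)$.
\end{lem}
\begin{proof}
For $h\in H_F$ and $w\in\tW_F$ we have
\[
 \lambda(h\tau_w)=\sum_{g\in P/I}h(g)\,\tau_w(g^{-1}n)=\sum_{gI\subseteq Jnw^{-1}I}h(g).
\]
These are the coordinates of $\varepsilon_{X_F}(h)$ in the basis $(e_v)$. By Proposition \ref{key}, $\lambda(hH_F)=0$ thus implies $h=0$. So a right $H_F$-linear map $\psi:X_F\to H_F$ is determined by $\lambda\circ\psi$. It follows that
\[
 \psi(x)=\sum_{g\in P/I}\lambda(\psi(gI))\,\pi(ng^{-1}x)\qquad\text{for all }x\in X_F,
\]
because both sides are $H_F$-linear in $x$ and have the same image under $\lambda$.

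Now let $\varphi\in\Hom_H(Y,H)$. Expanding in a basis of the right $H_F$-module $H$ (Lemma \ref{sum}), we write $\varphi|_{X_F}$ as a finite sum $\sum_ib_i\psi_i$ with $b_i\in H$ and $\psi_i\in\Hom_{H_F}(X_F,H_F)$. So on $X_F$ the map $\varphi$ agrees with an $H$-linear combination of the maps $y\mapsto\pi(gy)$. As $Y=X_FH$, it does so on $Y$.
\end{proof}

The map defining $\tf_F(M)$ sends $y\otimes m$ to $\varphi\mapsto\varphi(y)m$. In other words, $\tf_F(M)$ is the quotient of $Y\otimes_HM$ by the common kernel of the maps $\varphi\otimes\id:Y\otimes_HM\to M$ with $\varphi\in\Hom_H(Y,H)$. We write $[y\otimes m]$ for the class of $y\otimes m$.

\begin{prop}\label{tF}
For every $H$-module $M$ the representation $\tf_F(M)$ satisfies {\rm(H$'$)}, and $j_F(m)=[1\otimes m]$ defines an isomorphism $j_F:M\to\tf_F(M)^I$ of $H_F$-modules.
\end{prop}
\begin{proof}
We have $x\,j_F(m)=[x\otimes m]$ for $x\in X_F$. So $j_F$ is $H_F$-linear, and its image generates $\tf_F(M)$ because $Y=X_FH$. The map $\pi\otimes\id$ induces a $J$-invariant map $\mu:\tf_F(M)\to M$ with $\mu j_F=\id$. In particular, $j_F$ is injective. If $\mu(gz)=0$ for all $g\in P$ then $z=0$ by Lemma \ref{dual}. So (\ref{embed}) embeds $\tf_F(M)$ into $X_F\otimes M$, and (H$'$) holds. Corollary \ref{local} (ii) now shows that $j_F$ is surjective.
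\end{proof}

\subsection{From one chamber to the building}

\begin{defin}\label{def_C}
Let $\C$ (resp.\ $\C'$) be the full subcategory of $G$-equivariant coefficient systems $\F$ which satisfy (T) and for which every $\F_F$ satisfies (H) (resp.\ (H$'$)) as a representation of $P_F$.
\end{defin}

The category $\C$ is that of \cite{Koh}, Definition 3.15. We have $\C\subseteq\C'$ by Lemma \ref{compare}, and all objects of $\C'$ have level zero.

\begin{prop}\label{extend}
Let $\F,\G\in\C'$ and let $\phi:\F_C\to\G_C$ be $P_C^\dagger$-equivariant. Assume that $r^C_F\,\phi\,(r^C_F)^{-1}:\F_F^I\to\G_F^I$ is $H_F$-linear for all $F\subseteq\Cbar$. Then there is a unique morphism $f:\F\to\G$ with $f_C=\phi$.
\end{prop}
\begin{proof}
For a chamber $D=gC$ put $\phi_D=g\phi g^{-1}:\F_D\to\G_D$. This is independent of $g$. Any morphism $f$ with $f_C=\phi$ must satisfy
\begin{equation}\label{formula}
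 f_F\circ r^D_F=r^D_F\circ\phi_D\qquad\text{for all chambers }D\text{ with }F\subseteq\Dbar.
\end{equation}
We claim that for each face $F$ the images of the maps $r^D_F$ span $\F_F$ and that (\ref{formula}) has a solution $f_F$, which is then unique.

If $f_F$ is a solution for $F$ then $gf_Fg^{-1}$ is a solution for $gF$. So we may assume $F\subseteq\Cbar$. The chambers in question are then the $gC$ with $g\in P_F$, and $r^{gC}_F(gm)=g\,r^C_F(m)$. These elements span $\F_F$ by (\ref{T}) and (H$'$). Condition (\ref{formula}) reads
\[
 f_F(g\,r^C_F(m))=g\,r^C_F(\phi(m))\qquad\text{for }g\in P_F,\ m\in\F_C,
\]
and Corollary \ref{local} (i) provides a solution. This proves the claim.

Uniqueness gives $f_{gF}=gf_Fg^{-1}$ for all $g\in G$. If $F'\subseteq\Fbar\subseteq\Dbar$ then $f_{F'}r^F_{F'}r^D_F=r^D_{F'}\phi_D=r^F_{F'}f_Fr^D_F$. As the images of the $r^D_F$ span $\F_F$, we get $f_{F'}r^F_{F'}=r^F_{F'}f_F$. So $f=(f_F)_F$ is the required morphism.
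\end{proof}

The restriction maps and the $G$-action of $\F(M)=(\tf_F(M))_F$ are induced by the inclusions $X^{I_F}\subseteq X^{I_{F'}}$ and the translations $g:X^{I_F}\to X^{I_{gF}}$. These maps are right $H$-linear, so they respect the common kernels defining the $\tf_F(M)$.

\begin{thm}\label{main_thm}
Let $R$ be any commutative ring.
\begin{enumerate}[label=(\roman*)]
\item The functor $\F(\cdot)$ takes values in $\C'$, and $M(\cdot):\C'\to\Mod_H$ and $\F(\cdot):\Mod_H\to\C'$ are mutually quasi-inverse equivalences of additive categories.
\item For every $H$-module $M$ the complex $\Ch_\bullet(\F(M))^I$ is a resolution of $M$, functorially in $M$.
\item If $R$ is quasi-Frobenius then $\C'=\C$.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that $M(\cdot)$ is fully faithful on $\C'$. Every morphism $f:\F\to\G$ satisfies $M(f)\circ\iota=\iota\circ f_C$. Let $\psi:M(\F)\to M(\G)$ be $H$-linear. By Proposition \ref{chains}, the map $\phi=\iota^{-1}\psi\iota$ satisfies the hypotheses of Proposition \ref{extend}. So there is exactly one $f$ with $f_C=\phi$, that is, with $M(f)=\psi$.

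Next let $M\in\Mod_H$. By Proposition \ref{tF} and equivariance, every $\tf_F(M)$ satisfies (H$'$). For $F\subseteq\Cbar$ we have $r^C_F\circ j_C=j_F$, so the same proposition gives (\ref{T}). Thus $\F(M)\in\C'$, and we have a natural bijection
\[
 \eta=\iota\circ j_C:M\longrightarrow M(\F(M)).
\]
It is $H_F$-linear for each $F\subseteq\Cbar$ because $\eta=\iota_F\circ j_F$. It commutes with $\tau_g$ for $g\in P_C^\dagger$ by Proposition \ref{chains} (ii), because $g\,j_C(m)=[\tau_g\otimes m]=j_C(\tau_gm)$. By (B5) it is an isomorphism of $H$-modules.

So $M(\cdot)$ is fully faithful and $M(\cdot)\circ\F(\cdot)\cong\id$, which proves (i). Part (ii) follows from Proposition \ref{chains} (i) and the isomorphism $\eta$. Part (iii) is Lemma \ref{compare}.
\end{proof}

Parts (i)--(iii) together give the theorem stated in the introduction.

\begin{rem}
The functor $M(\cdot):\C\to\Mod_H$ is an equivalence if and only if every finitely generated $R$-module $A$ embeds into a free one. The condition is sufficient by Lemma \ref{compare} and Theorem \ref{main_thm}. Conversely, if $H\otimes A\cong M(\F)$ with $\F\in\C$ then $A$ embeds into $\F_C$ by Proposition \ref{chains}. By (H) it then embeds into some $X_C^a$, which is free over $R$. So over rings such as $\mathbb{Z}$ or $\mathbb{Z}_p$ the category $\C$ really has to be enlarged.
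\end{rem}

\end{document}
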